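\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ml}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}

\title[Strongly damped waves without sign conditions]{The three-dimensional semilinear wave equation with strong damping: blow-up and global existence without sign conditions}
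\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The critical exponent for $u_{tt}-\Delta u-\Delta u_t=|u|^p$ in $\mb R^3$ is known to be $\frac73$, blow-up having been proved under a sign condition on the data. We describe what happens when this condition is dropped. For $1<p\le2$, every nonzero compactly supported datum blows up, and this range is optimal. For $2<p\le\frac73$, every nonzero datum whose velocity has nonnegative integral blows up, but there are arbitrarily small smooth compactly supported data with global solutions. If $2<p<\frac73$ and $\frac1{p-2}$ is not an integer, the small global data with support in a fixed ball form exactly a Lipschitz graph of explicit finite codimension. At $p=\frac73$, a Lipschitz hypersurface divides the small data into a blow-up side and a global side. In particular, small multiples of a datum with negative mean are global at the critical power. The last result rests on a delay equation for the mass of the solution.
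\end{abstract}

\maketitle

\section{Introduction}

This paper asks which initial data lead to blow-up in the Cauchy problem
\begin{align}\label{Main}
\begin{cases}
u_{tt}-\Delta u-\Delta u_t=|u|^p,&x\in\mb R^3,\ t>0,\\
(u,u_t)(0,x)=(u_0,u_1)(x),&x\in\mb R^3,
\end{cases}
\end{align}
where $p>1$. D'Abbicco and Reissig \cite{DR} obtained small data global existence for $p>\frac52$, and blow-up for $1<p\le2$ under sign assumptions (see also \cite{FH}). Chen \cite{Chen3} recently closed the gap. He proved that small data are global for $p>\frac73$, and that for $2<p\le\frac73$ the solution blows up if $u_0,u_1\in\ml C_0^\infty$ and
\begin{align}\label{Sign}
M_1:=\int_{\mb R^3}u_1(x)\dd x>0.
\end{align}
The threshold has since been identified as $\frac{10}3$ in two dimensions and as the Strauss exponent for radial data in dimensions $n\ge4$; see \cite{ChenRad} and the account given there. All blow-up theorems for small data that we know of for this equation impose a sign condition.

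For the undamped equation no such condition is needed: John \cite{John} showed that every nonzero smooth compactly supported datum blows up when $1<p<1+\sqrt2$. For frictional damping the sign does matter, as is known from \cite{LZ,FG}. It is therefore natural to ask whether \eqref{Sign} can be removed. We prove that the analogue of John's theorem holds for \eqref{Main} precisely when $p\le2$. For $2<p\le\frac73$, we weaken \eqref{Sign} to $M_1\ge0$, remove the support assumption, and show that some condition must remain. We then determine all small compactly supported data with global solutions, except at the powers $p=2+\frac1j$ with integers $j\ge4$.

The following heuristic explains the results. Let $G$ be the fundamental solution and let $M(t)=M_1+\int_0^t\|u(s,\cdot)\|_{L^p}^p\dd s$. The wave front at time $t$ has width $\sqrt t$, so it collects only the mass produced up to time $\sqrt t$. Hence one expects $u(t,\cdot)$ to be close to $M(\sqrt t)G(t,\cdot)$, and
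\begin{align}\label{Heuristic}
M'(t)\sim Kt^{-\frac{3p-5}2}|M(\sqrt t)|^p.
\end{align}
If $M$ ever becomes positive, it grows faster than every power of $t$. For $2<p<\frac73$, the equation \eqref{Heuristic} has an unstable negative solution of size $t^{-\kappa}$, where $\kappa=\frac{7-3p}{p-2}$. A global solution must decay at least that fast, which forces its moments of order less than $\kappa$ to vanish. For $p=\frac73$, the function $Z(\ell)=-M(\e^\ell)$ solves $Z'(\ell)=-KZ(\ell/2)^p$ while it is positive. The delay could make $Z$ cross zero. It does not do so because $p>2$; for the power $2$ one finds the borderline solution $Z=\e^{-K\ell}$.

Our starting point is the positivity of $G$ and the formula for its Laplace transform from \cite{Chen3}. Proposition~\ref{Prop-Mass} plays a recursive lower bound for space-time integrals of $|u|^p$ against a test function upper bound, a scheme used in \cite{ChenRad} for radial data with $M_1>0$ in higher dimensions. Our construction of fast decaying solutions is of Lyapunov--Perron type; compare \cite{Wayne} for parabolic equations. The new ingredients are a decay estimate valid for every global solution, the resulting moment identities, a unique continuation argument for $p\le2$, and the justification of \eqref{Heuristic} at the critical power.

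\medskip
\paragraph{Notation.}
All data and solutions are real-valued. The symbols $\lesssim$, $\gtrsim$, $\approx$ and the constants $c,C>0$ have their usual meaning, and $p'=\frac p{p-1}$. Points of $[0,\infty)\times\mb R^3$ are written as $z=(t,x)$ and $z'=(s,y)$, with $|z|:=t+|x|$, $\jp z:=1+|z|$ and $\jp t:=1+t$. Double integrals are taken over this half-space unless a domain is shown. Convolution in space is denoted by $\ast$, and in space-time by $\star$. We put
\[
\ml L:=\partial_t^2-\Delta-\Delta\partial_t,\qquad \ml L^*:=\partial_t^2-\Delta+\Delta\partial_t,\qquad \alpha:=\frac32-\frac5{2p}.
\]
Finally, $\chi:[0,\infty)\to[0,1]$ is a smooth function equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.

\section{Main results}

We write $\bu=(u_0,u_1)$ and use the space $\ml A:=(L^1\cap H^2)\times(L^1\cap L^2)$ of \cite{DR,Chen3}. We also fix an arbitrary $R_0>0$. Let $\ml D\subset\ml A$ be the Banach space of pairs of $\ml C^2$ functions vanishing for $|x|\ge R_0$, and let $\|\bu\|$ denote its $\ml C^2$ norm. Constants may depend on $p$ and $R_0$.

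As in \cite{Chen3}, a solution is a function $u\in\ml C([0,T),H^2)\cap\ml C^1([0,T),L^2)$ such that
\[
u(t,\cdot)=S_0(t)u_0+S_1(t)u_1+\int_0^tS_1(t-s)|u(s,\cdot)|^p\dd s,
\]
where $S_0,S_1$ are the linear propagators. The operator $S_1(t):L^2\to H^2$ is bounded locally uniformly in $t$, and $u\mapsto|u|^p$ is locally Lipschitz from $H^2$ to $L^2$. Hence, for every $p>1$ and $\bu\in\ml A$, there is a unique maximal solution on an interval $[0,T_{\max})$. If $T_{\max}<\infty$, then $\|u\|_{H^2}+\|u_t\|_{L^2}$ is unbounded. We call $\bu$ \emph{global} if $T_{\max}=\infty$.

\begin{theorem}[Finite-time blow-up]\label{Thm-Blowup}
One has $T_{\max}<\infty$ in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $1<p\le2$ and $\bu\in\ml D\setminus\{0\}$;
\item $2<p\le\frac73$ and $\bu\in\ml A\setminus\{0\}$ with $M_1\ge0$.
\end{enumerate}
\end{theorem}

To describe the global data for $2<p\le\frac73$, we set
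\[
\kappa:=\frac{7-3p}{p-2}\ge0,\qquad k:=\lfloor\kappa\rfloor+1,\qquad
\ml B(\bu,\phi):=\int_{\mb R^3}\bigl(u_1\phi-u_0\phi_t-u_0\Delta\phi\bigr)\big|_{t=0}\dd x.
\]
Let $\ml H_j$ be the space of polynomials $q(t,x)$ of degree at most $j$ with $\ml L^*q=0$, and let
\[
\ml N:=\{\bu\in\ml D:\ \ml B(\bu,q)=0\text{ for all }q\in\ml H_{k-1}\}.
\]
By Lemma~\ref{Lemma-Algebra} below, we can fix a space $\ml E\subset\ml C_0^\infty\times\ml C_0^\infty$ with
\[
\ml D=\ml N\oplus\ml E\quad\text{and}\quad\dim\ml E=\tfrac16k(k+1)(2k+1).
\]

\begin{theorem}[A graph of global data]\label{Thm-Graph}
Let $2<p\le\frac73$. There are $\varepsilon_0>0$ and a Lipschitz map $\Psi:\{\bn\in\ml N:\|\bn\|\le\varepsilon_0\}\to\ml E$ with $\|\Psi(\bn)\|\lesssim\|\bn\|^p$ such that every datum $\bn+\Psi(\bn)$ is global.
\end{theorem}

\begin{theorem}[The subcritical range]\label{Thm-Sub}
Let $2<p<\frac73$.
\begin{enumerate}[label=\textup{(\roman*)}]
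\item Every global $\bu\in\ml D$ with $\|\bu\|\le1$ satisfies $0\le-M_1\lesssim\|\bu\|^{3/2}$.
\item If $\kappa$ is not an integer, then a sufficiently small $\bu\in\ml D$ is global if and only if it has the form $\bn+\Psi(\bn)$.
\end{enumerate}
\end{theorem}

For $p=\frac73$ one has $k=1$, $\ml N=\{M_1=0\}$ and $\ml E=\mb R\be$, where we normalize $M_1(\be)=1$. Every small $\bu\in\ml D$ can be written uniquely as $\bn+\Psi(\bn)+\sigma\be$, and then $\sigma=M_1(\bu)+O(\|\bu\|^p)$.

\begin{theorem}[The critical power]\label{Thm-Crit}
Let $p=\frac73$, and let $\|\bn\|+|\sigma|$ be sufficiently small. Then $\bn+\Psi(\bn)+\sigma\be$ is global if and only if $\sigma\le0$. As $t\to\infty$,
\[
\|u(t,\cdot)\|_{L^p}\approx t^{-\frac37}(\log t)^{-\frac34}\ \text{ if }\sigma<0,\qquad
\|u(t,\cdot)\|_{L^p}\lesssim t^{-\frac{13}{14}}\ \text{ if }\sigma=0.
\]
\end{theorem}

\begin{remark}
The codimension of the graph is $1$ for $\frac94<p\le\frac73$, is $5$ for $\frac{11}5<p\le\frac94$, and tends to infinity as $p\downarrow2$. The powers excluded from Theorem~\ref{Thm-Sub}(ii) are $p=2+\frac1j$ with integers $j\ge4$. All our other results apply to them, but we do not decide whether they admit small global data off the graph.
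\end{remark}

Combining these theorems with the global existence result for $p>\frac73$ in \cite[Theorem~2.1]{Chen3}, we obtain two statements that cover every $p>1$.

\begin{coro}[Classification]
Let $p>1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\bu\ne0$ be compactly supported and of class $\ml C^2$. For all sufficiently small $\varepsilon>0$, the datum $\varepsilon\bu$ is global if and only if either $p>\frac73$, or $p=\frac73$ and $M_1<0$.
\item All nonzero data in $\ml C_0^\infty\times\ml C_0^\infty$ blow up if and only if $p\le2$.
\end{enumerate}
\end{coro}

Indeed, the case $M_1<0$ and $2<p\le\frac73$ of (i) follows from Theorems~\ref{Thm-Sub}(i) and~\ref{Thm-Crit}. For (ii), note that $\bn+\Psi(\bn)$ is smooth and nonzero whenever $\bn$ is.

\section{The fundamental kernel and weighted estimates}

\subsection{Pointwise bounds}

By \cite[Lemma~4.2]{Chen3}, one has $S_1(t)h=G(t,\cdot)\ast h$, where $G(t,x)=\frac{P(t,|x|)}{4\pi|x|}$, the function $P(\cdot,r)$ is continuous on $(0,\infty)$, and
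\begin{align}\label{Laplace}
P\ge0,\qquad\int_0^\infty\e^{-\lambda t}P(t,r)\dd t=\frac{\e^{-r\psi(\lambda)}}{1+\lambda},\qquad\psi(\lambda):=\frac\lambda{\sqrt{1+\lambda}},
\end{align}
for $\lambda,r>0$. We set $G=0$ for $t\le0$. Bounds of the following kind are familiar for diffusion waves \cite{HZ}; a proof is given in Appendix~\ref{App-Kernel}.

\begin{lemma}[Kernel bounds]\label{Lemma-Kernel}
Let $t>0$ and $i,j,l\in\mb N_0$. Then $P(t,r)\lesssim\e^{-t/2}\log\frac2r$ for $0<r\le1$, and
\begin{align}\label{Gauss}
|\partial_t^i\partial_r^j(\partial_t+\partial_r)^lP(t,r)|\lesssim r^{-\frac{1+i+j+2l}2}\exp\Bigl(-\frac{(t-r)^2}{8(t+r)}\Bigr)\quad\text{for }r\ge1.
\end{align}
Moreover, with $\Theta(\xi):=(2\pi)^{-1/2}\e^{-\xi^2/2}$, one has locally uniformly in $\xi$
\begin{align}\label{Limit}
r^{\frac{j+1}2}(\partial_t^jP)(r+\xi\sqrt r,r)\to\Theta^{(j)}(\xi)\quad\text{as }r\to\infty.
\end{align}
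\end{lemma}

Below, $t_0$ denotes a sufficiently large constant. By \eqref{Limit},
\begin{align}\label{Front}
G(t,x)\approx t^{-\frac32}\quad\text{if }t\ge t_0\text{ and }\bigl||x|-t\bigr|\le3\sqrt t.
\end{align}
Integration of the upper bounds gives, for $1\le q<3$, $N\ge0$ and $t>0$,
\begin{gather}
\bigl\|(1+|x|/\jp t)^NG(t,x)\bigr\|_{L^q_x}\lesssim\jp t^{-\frac32+\frac5{2q}},\qquad\int_0^\infty P(t,r)\dd r\lesssim1,\label{Lq}\\
\|G(t,\cdot)\|_{L^q(\{|x|\le\frac56t\}\cup\{|x|\ge2t\})}\lesssim\e^{-ct}.\label{Off}
\end{gather}

It is convenient to turn the data into a source. For $\bu\in\ml D$, put $v:=\chi(t)(u_0+tu_1)$ and $f:=-\ml Lv$. These functions depend linearly on $\bu$, are supported in $\{t\le1,\ |x|\le R_0\}$, and are bounded by $C\|\bu\|$. Uniqueness for the linear problem and integration by parts give
\begin{align}\label{Rep}
u=v+G\star(f+|u|^p),\qquad\iint\phi f=\ml B(\bu,\phi)\ \text{ whenever }\ml L^*\phi=0.
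\end{align}
In particular, $\iint f=M_1$.

\subsection{Expansion in adjoint polynomials}

Let $\ml P_j$ be the space of polynomials in $(t,x)$ of degree at most $j$, with $\ml P_j=\{0\}$ for $j<0$.

\begin{lemma}[Adjoint polynomials]\label{Lemma-Algebra}
Let $j\ge0$. The operator $\ml L^*$ maps $\ml P_j$ onto $\ml P_{j-2}$, and $\dim\ml H_j=\sum_{i=0}^j(i+1)^2$. The part of degree $j$ of any $q\in\ml H_j$ is a linear combination of the powers $(\omega\cdot x-t)^j$ with $\omega\in\mb S^2$. The map $\bu\mapsto\ml B(\bu,\cdot)$ sends the smooth elements of $\ml D$ onto the dual of $\ml H_j$.
\end{lemma}

\begin{proof}
Equip the homogeneous polynomials of each degree with the Fischer inner product $(Q,Q')=Q(\partial)Q'$. The adjoint of $\Box=\partial_t^2-\Delta$ is multiplication by $t^2-|x|^2$, which is injective. So $\Box$ is surjective. Since $\Delta\partial_t$ lowers the degree by three, the surjectivity of $\ml L^*$ follows by induction on $j$, and this gives the dimension.

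The part of degree $j$ of $q\in\ml H_j$ lies in $\ker\Box$, as do the powers $(\omega\cdot x-t)^j$. If a homogeneous $Q\in\ker\Box$ of degree $j$ is orthogonal to all these powers, then $Q(-1,\omega)=0$ for all $\omega$. Thus $Q$ is divisible by $t^2-|x|^2$, so it is orthogonal to $\ker\Box$, and $Q=0$.

Finally, if $q\in\ml H_j$ and $\ml B(\bu,q)=0$ for all smooth $\bu\in\ml D$, then $q=q_t=0$ at $t=0$. The equation $\ml L^*q=0$ then gives $q=0$.
\end{proof}

In the rest of this section, $k$ may be any positive integer. We write $r=|x|$, $\omega=x/r$ and
\[
\Phi(z):=t^{-\frac32}\exp\Bigl(-c\frac{(t-r)^2}{t+r}\Bigr)
\]
with a small $c>0$.

\begin{lemma}[Taylor expansion]\label{Lemma-Taylor}
For $z=(t,x)$ with $t\ge t_0$, there is $q_z\in\ml H_{k-1}$ such that $q_z=0$ for $r<\frac t2$, while for $r\ge\frac t2$
\begin{align}
|q_z(z')|&\lesssim\Phi(z)\bigl(1+\jp{z'}/\sqrt t\bigr)^{k-1}&&\text{for all }z',\label{q1}\\
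|G(z-z')-q_z(z')|&\lesssim\Phi(z)\bigl(\jp{z'}/\sqrt t\bigr)^k&&\text{for }|z'|\le\sqrt t.\label{q2}
\end{align}
For $r\ge\frac t2$, the part of degree $k-1$ of $q_z(s,y)$ equals
\begin{align}\label{q3}
\frac{\partial_t^{k-1}P(t,r)}{4\pi r\,(k-1)!}(\omega\cdot y-s)^{k-1}
\end{align}
up to a polynomial with coefficients $O(t^{-k/2}\Phi(z))$. For $k=1$, the polynomial $q_z$ is the constant $\Gamma(z):=G(z)\mathbf 1_{\{r\ge t/2\}}$.
\end{lemma}

\begin{proof}
Let $r\ge\frac t2$ and $\phi(z'):=G(z-z')$. For $|z'|\le\sqrt t$, this function is smooth and solves $\ml L^*\phi=0$. By \eqref{Gauss}, its derivatives of order $j$ are $O(t^{-j/2}\Phi(z))$ there. Let $Q$ be its Taylor polynomial of degree $k-1$ at the origin, and let $Q_k$ be the homogeneous term of degree $k$. The terms of degree at most $k-3$ in $\ml L^*\phi=0$ read $\ml L^*Q+\Delta\partial_sQ_k=0$. With a fixed right inverse $J$ of $\ml L^*:\ml P_{k-1}\to\ml P_{k-3}$, we set
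\[
q_z:=Q+J(\Delta\partial_sQ_k)\in\ml H_{k-1}.
\]
The second summand has coefficients $O(t^{-k/2}\Phi(z))$, so \eqref{q1} and \eqref{q2} follow from Taylor's theorem.

Now consider a derivative of order $k-1$ of $P/(4\pi r)$. By \eqref{Gauss}, every term in which a derivative falls on $r^{-1}$ or on $\omega$ is $O(t^{-k/2}\Phi(z))$. So is the error made by replacing $\partial_r$ with $-\partial_t$. This gives \eqref{q3}.
\end{proof}

\subsection{Weighted estimates and continuation}

Let $2<p\le\frac73$, so that $0<\alpha\le\frac1p$. We define
\[
W_t(x):=\Bigl(1+\frac{|x|}{\jp t}\Bigr)^k,\qquad\|h\|_{(t)}:=\|W_th\|_{L^p},\qquad[h]_{(t)}:=\|W_t^2h\|_{L^1}.
\]
Then $\jp{z'}^k=\jp s^kW_s(y)$, and $W_t(x)\le W_{t-s}(x-y)W_s(y)$ for $0\le s\le t$. Since $p>2$, H\"older's inequality gives
\begin{align}\label{Holder}
\bigl[|h_1|^a|h_2|^{p-a}\bigr]_{(t)}\le\|h_1\|_{(t)}^a\|h_2\|_{(t)}^{p-a}\quad\text{for }0\le a\le p.
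\end{align}
We shall also use $\|\Phi(t,\cdot)\|_{(t)}\lesssim t^{-\alpha}$ for $t\ge t_0$, and the elementary bounds
\begin{align}\label{Conv}
\int_a^t\frac{\dd s}{\jp{t-s}^\alpha\jp s^{1+\beta}}\lesssim\jp t^{-\alpha}\jp a^{-\beta},\qquad\int_0^t\frac{\dd s}{\jp{t-s}^\alpha\jp s}\lesssim\jp t^{-\alpha}\log(2+t),
\end{align}
for $\beta>0$ and $0\le a\le t$.

\begin{lemma}[Linear estimates]\label{Lemma-Linear}
For $0\le s<t$,
\begin{align}\label{Lin1}
\|G(t-s,\cdot)\ast h\|_{(t)}\lesssim\jp{t-s}^{-\alpha}[h]_{(s)}.
\end{align}
If $t\ge t_0$ and $s\le\sqrt t$, then
\begin{align}\label{Lin2}
\Bigl\|G(t-s,\cdot)\ast h-\int q_{(t,\cdot)}(s,y)h(y)\dd y\Bigr\|_{(t)}\lesssim t^{-\alpha}\Bigl(\frac{\jp s}{\sqrt t}\Bigr)^k[h]_{(s)}.
\end{align}
\end{lemma}

\begin{proof}
By \eqref{Lq}, $\|G(t-s,\cdot-y)\|_{(t)}\lesssim\jp{t-s}^{-\alpha}W_s(y)$, which yields \eqref{Lin1}. For \eqref{Lin2}, it suffices by Minkowski's inequality to show that
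\[
\|G(t-s,\cdot-y)-q_{(t,\cdot)}(z')\|_{(t)}\lesssim t^{-\alpha}\bigl(\jp{z'}/\sqrt t\bigr)^kW_s(y).
\]
For $|z'|\le\sqrt t$, use \eqref{q2} on $|x|\ge\frac t2$ and \eqref{Off} on $|x|<\frac t2$. For $|z'|>\sqrt t$, estimate the two terms separately, the second one by \eqref{q1}.
\end{proof}

\begin{lemma}[Continuation]\label{Lemma-Local}
Let $\bu\in\ml D$ and $0<T<\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $t\mapsto W_tu(t,\cdot)$ is continuous from $[0,T_{\max})$ to $L^p$.
\item If $\tilde u\in L^\infty([0,T),L^p)$ solves the integral equation in \eqref{Rep}, then $T_{\max}>T$ and $\tilde u=u$ on $[0,T)$.
\item If $\|\bu\|$ is small, depending on $T$, then $T_{\max}>T$ and $\sup_{t\le T}\|u(t,\cdot)\|_{(t)}\lesssim_T\|\bu\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a compact subinterval of $[0,T_{\max})$, the solution is bounded, so $|u|\le|v|+G\star|f|+CG\star|u|$. Multiply by $\min\{(1+|x|)^{k+1},A\}$, apply \eqref{Lq} with $q=1$ and Gronwall's inequality, and let $A\to\infty$. This shows that $(1+|x|)^{k+1}u$ is locally bounded in time with values in $L^p$. Interpolation with $u\in\ml C([0,T_{\max}),L^p)$ gives (i).

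In (ii), the bound $\|G(t,\cdot)\|_{L^p}\lesssim1$ and Gronwall's inequality give $\tilde u=u$ on $[0,\min\{T,T_{\max}\})$. On this interval $|u|^p$ is bounded in $L^1$. By \eqref{Lq}, $u$ is then bounded in $L^{2p-2}$, because $2<2p-2<3$. Hence $\||u|^p\|_{L^2}\lesssim\|u\|_{L^\infty}\lesssim\|u\|_{H^2}$. Gronwall's inequality bounds $\|u\|_{H^2}+\|u_t\|_{L^2}$, so $T_{\max}>T$.

Part (iii) follows from (i), (ii), \eqref{Holder} and \eqref{Lin1} by a continuity argument.
\end{proof}

\section{A priori bounds for global solutions}

For a global solution and $\phi\in\ml C_0^\infty([0,\infty)\times\mb R^3)$, one has
\begin{align}\label{Weak}
\iint u\,\ml L^*\phi=\iint|u|^p\phi+\ml B(\bu,\phi).
\end{align}
Take $\phi=(\chi(t/R)\chi(|x|/R))^l$ with an integer $l\ge3p'$ and $R\ge1$. Then $|\ml L^*\phi|\lesssim\phi^{1/p}$, and Young's inequality gives the standard bound
\begin{align}\label{Poly}
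\iint_{|z|\le R}|u|^p\lesssim\|\bu\|_{\ml A}+R^4\quad\text{for }R\ge1.
\end{align}
We improve it in two ways. Throughout, $\Sigma_t:=\{x:||x|-t|\le\sqrt t\}$.

\subsection{The total mass}

\begin{prop}[Mass inequality]\label{Prop-Mass}
Let $2<p\le\frac73$. If $\bu\in\ml A$ is global, then $M_1+\iint|u|^p\le0$.
\end{prop}

\begin{proof}
Let $u_{\rm lin}:=S_0(t)u_0+S_1(t)u_1$. We first note that
\begin{align}\label{Profile}
\|u_{\rm lin}(t,\cdot)-M_1G(t,\cdot)\|_{L^p}=o(t^{-\alpha})\quad\text{as }t\to\infty.
\end{align}
For smooth compactly supported data, this follows from \eqref{Rep}, \eqref{Off} and \eqref{Lin2} with $k=1$. It extends to $\ml A$ by density, since $\|u_{\rm lin}(t,\cdot)\|_{L^p}\lesssim\jp t^{-\alpha}\|\bu\|_{\ml A}$ by \cite[Proposition~3.1]{Chen3}.

Put $\ml M(R):=M_1+\iint_{|z|\le R}|u|^p$, and suppose that $\ml M(R_1)>0$ for some $R_1$. Let $t$ be large and $x\in\Sigma_t$. By \eqref{q2}, $G(z-z')=G(z)+O(t^{-2})$ for $|z'|\le R_1$. By \eqref{Front}, $G(z-z')\approx t^{-3/2}$ for $|z'|\le\sqrt t$. Since $G\ge0$,
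\begin{align*}
M_1G(z)+(G\star|u|^p)(z)&\ge G(z)\ml M(R_1)-O(t^{-2})+ct^{-\frac32}\bigl(\ml M(\sqrt t)-\ml M(R_1)\bigr)\\
&\gtrsim t^{-\frac32}\ml M(\sqrt t).
\end{align*}
As $|\Sigma_t|\approx t^{5/2}$, \eqref{Profile} yields $\|u(t,\cdot)\|_{L^p(\Sigma_t)}\gtrsim t^{-\alpha}\ml M(\sqrt t)$. We integrate the $p$-th power over $T<t<2T$ and use $p\alpha\le1$. For large $T$, we obtain
\[
\ml M(5T)\ge\ml M(T)+c\,\ml M(\sqrt T)^p.
\]
Therefore $\ml M(R)\to\infty$, and $\ml M(5R^2)\ge c\ml M(R)^p$ for large $R$. Along a sequence $R_{j+1}=5R_j^2$ with a large first term, $\log\ml M(R_j)\gtrsim p^j$, whereas $\log R_j\lesssim2^j$. Since $p>2$, this contradicts \eqref{Poly}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-Blowup}(ii)]
If $\bu$ is global and $M_1\ge0$, then Proposition~\ref{Prop-Mass} gives $u\equiv0$, so $\bu=0$.
\end{proof}

\subsection{Decay of every global solution}

The next estimate needs no sign condition. We observe the solution slightly behind the wave front, where the contribution of the data is negligible.

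\begin{prop}[Weighted integrability]\label{Prop-Decay}
Let $\bu\in\ml D$ be global. Then
\[
\iint\jp z^a|u|^p\le C_a
\]
for every $a$ if $1<p\le2$, and for every $a<\kappa$ if $2<p<\frac73$. The constant depends on $\bu$ only through an upper bound for $\|\bu\|$.
\end{prop}

\begin{proof}
Fix $1<\theta<\min\{p,2\}$. For large $R$, put $T:=R^\theta$ and
\[
I(R):=\iint_{R\le|z|\le4R}|u|^p,\qquad\Omega:=\bigl\{T\le t\le2T,\ \tfrac R4\le t-|x|\le5R\bigr\}.
\]
Then $\Omega\subset\{T\le|z|\le4T\}$ and $|\Omega|\lesssim T^3R$.

Let $R\le|z'|\le4R$ and $T\le t\le2T$. Consider the points $x=y+\ell\omega$ with $|\ell-(t-s)|\le\sqrt{t-s}$, $\omega\in\mb S^2$ and $\omega\cdot y\le-\frac{|y|}2$. They fill a set of measure at least $cT^{5/2}$, on which $G(z-z')\gtrsim T^{-3/2}$ by \eqref{Front}. For these points,
\[
t-|x|=s-\omega\cdot y+O\bigl(\sqrt T+R^2/T\bigr),\qquad\tfrac R2\le s-\omega\cdot y\le4R.
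\]
The error is $o(R)$ because $1<\theta<2$, so $(t,x)\in\Omega$. Consequently, $\iint_\Omega G(z-z')\dd z\gtrsim T^2$.

On $\Omega$, we have $v=0$, and $|G\star f|\lesssim\e^{-cR^2/T}$ by \eqref{Gauss}. Hence \eqref{Rep} and H\"older's inequality give
\begin{align}\label{Recursion}
cT^2I(R)-CT^4\e^{-cR^{2-\theta}}\le\iint_\Omega u\le CI(T)^{\frac1p}(T^3R)^{\frac1{p'}}.
\end{align}
Define
\[
a_\theta:=\frac{\theta(3-p)-(p-1)}{p-\theta},\qquad A(R):=R^{a_\theta}I(R).
\]
If $R$ exceeds a constant $R_*$ and $A(R)\ge1$, the exponential term in \eqref{Recursion} can be absorbed. We then get $I(T)\gtrsim I(R)^pT^{3-p}R^{1-p}$, that is, $A(R^\theta)\ge c_1A(R)^p$ with some $c_1\in(0,1]$.

Suppose that $A(R)\ge2c_1^{-1/(p-1)}$ for some $R\ge R_*$. Iteration gives $\log A(R^{\theta^j})\ge p^j\log2$. But \eqref{Poly} gives $\log A(R^{\theta^j})\lesssim\theta^j$, and $\theta<p$. This contradiction and \eqref{Poly} prove $I(R)\lesssim R^{-a_\theta}$ for all $R\ge1$.

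If $p>2$, then $a_\theta\to\kappa$ as $\theta\uparrow2$. If $p\le2$, then $a_\theta\to\infty$ as $\theta\uparrow p$, because $1+2p-p^2>0$. A dyadic summation finishes the proof.
\end{proof}

\section{Blow-up in the range $1<p\le2$}

We need the following Carleman estimate, which is proved in Appendix~\ref{App-Carleman}. Here $L^2$ refers to $\mb R\times\mb R^3$.

\begin{lemma}[Carleman estimate]\label{Lemma-Carleman}
Let $w\in L^2$ be supported in $\{t\ge0,\ |x|\le R_0\}$. If $\e^{\nu t}\ml Lw\in L^2$ for some $\nu>0$ with $\nu\ne1$, then $\e^{\nu t}w\in L^2$ and
\[
\|\e^{\nu t}w\|_{L^2}\le\frac{C}{|\nu-1|}\|\e^{\nu t}\ml Lw\|_{L^2},
\]
where $C$ depends only on $R_0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Thm-Blowup}(i)]
Let $\bu\in\ml D$ be global. We show that $u\equiv0$.

\emph{Step 1: all moments vanish.} Let $q\in\ml H_j$, and use \eqref{Weak} with $\phi=q\chi(t/R)\chi(|x|/R)$. The function $\ml L^*\phi$ is $O(R^j)$ and is supported in $\frac R2\le|z|\le2R$. By H\"older's inequality and Proposition~\ref{Prop-Decay}, the left-hand side tends to zero as $R\to\infty$. In view of \eqref{Rep},
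\begin{align}\label{AllMoments}
\iint q|u|^p=-\iint qf\quad\text{for all }q\in\textstyle\bigcup_j\ml H_j.
\end{align}

\emph{Step 2: the support does not spread.} For $0<\theta<1$ and $\omega\in\mb S^2$, put
\[
\phi_\theta:=\e^{\theta t}\cosh(\mu\,\omega\cdot x),\qquad\mu:=\frac\theta{\sqrt{1-\theta}}.
\]
Then $\ml L^*\phi_\theta=0$. The Taylor coefficients of $\mu$ in $\theta$ are nonnegative. Hence $\phi_\theta=\sum_j\theta^jq_j$, where $q_j\in\ml H_j$ and $q_j\ge0$ for $t\ge0$. Summing \eqref{AllMoments} by monotone convergence, we find
\[
\iint\phi_\theta|u|^p=-\iint\phi_\theta f\le C\e^{\mu R_0},
\]
with $C$ independent of $\theta$. Letting $\theta\uparrow1$, so that $\mu\to\infty$, we see that $u=0$ for $\omega\cdot x>R_0$. Thus $u$ is supported in $\{|x|\le R_0\}$ for all times. The choice $\theta=\frac12$ gives $\iint\e^{t/2}|u|^p<\infty$.

\emph{Step 3: exponential decay.} By \eqref{Lq} and \eqref{Off}, $\|G(t,\cdot)\|_{L^2(\{|x|\le2R_0\})}\lesssim\e^{-ct}$ for some $c\in(0,\frac12]$. With Step~2 and \eqref{Rep}, this yields $\|u(t,\cdot)\|_{L^2}\lesssim\e^{-ct}$. Since $p\le2$ and the support is bounded, $\||u|^p\|_{L^2}\lesssim\|u\|_{L^2}^{p-1}\|u\|_{L^\infty}$. Using \eqref{Rep} again, we obtain
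\[
\e^{ct}\|u(t,\cdot)\|_{L^\infty}\lesssim1+\int_0^t\e^{-c(p-1)s}\e^{cs}\|u(s,\cdot)\|_{L^\infty}\dd s.
\]
Gronwall's inequality gives $\|u(t,\cdot)\|_{L^\infty}\lesssim\e^{-ct}$.

\emph{Step 4: unique continuation.} Fix $t_1>0$, and put $\eta(t):=1-\chi(t/t_1)$ and $w:=\eta u$, extended by zero to $t<0$. Then $w\in L^2$ and
\[
|\ml Lw|\le C\e^{-c(p-1)t}|w|+|g_0|,\qquad g_0:=\eta''u+2\eta'u_t-\eta'\Delta u.
\]
Here $g_0\in L^2$ is supported in $\{0\le t\le t_1\}$. If $\e^{\nu t}w\in L^2$ for some $\nu\ge0$, then Lemma~\ref{Lemma-Carleman} gives the same for every positive exponent up to $\nu+c(p-1)$, other than $1$. Hence $\e^{\nu t}w\in L^2$ for all $\nu$. For $\nu>1$, the lemma now gives
\[
\|\e^{\nu t}w\|_{L^2}\le\frac C{\nu-1}\bigl(\|\e^{\nu t}w\|_{L^2}+\e^{\nu t_1}\|g_0\|_{L^2}\bigr).
\]
Thus $\|\e^{\nu(t-t_1)}w\|_{L^2}$ stays bounded as $\nu\to\infty$, and $u=0$ for $t>t_1$. Since $t_1>0$ is arbitrary, $u\equiv0$.
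\end{proof}

\section{Global solutions in the subcritical range $2<p<\frac73$}

\subsection{Construction of the graph}\label{Sec-Graph}

In this subsection $p=\frac73$ is allowed. From now on, the weighted norms are taken with $k=\lfloor\kappa\rfloor+1$. We fix $b$ with $\kappa<b\le k$. We take $b=k$ if $\kappa$ is an integer, and we require $b<2\kappa-(k-1)$ otherwise. Set
\[
\|u\|_X:=\sup_{t\ge0}\jp t^{\alpha+\frac b2}\|u(t,\cdot)\|_{(t)},\qquad\beta:=p\Bigl(\alpha+\frac b2\Bigr)-1,
\]
and let $X$ be the corresponding Banach space. By \eqref{Holder}, $[|u(s,\cdot)|^p]_{(s)}\le\|u\|_X^p\jp s^{-1-\beta}$. Moreover, $\beta-b=\frac12(p-2)(b-\kappa)>0$, so that $\beta>b>k-1$.

\begin{lemma}[Sources with vanishing moments]\label{Lemma-Vanishing}
Assume that $\iint\jp{z'}^{k-1}|g|<\infty$ and that $\iint qg=0$ for all $q\in\ml H_{k-1}$. If $t\ge t_0$ and $[g(s,\cdot)]_{(s)}\le A\jp s^{-1-\beta}$ for $s\le t$, then
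\begin{align}\label{Vanishing}
\|(G\star g)(t,\cdot)\|_{(t)}\lesssim At^{-\alpha-\frac b2}+t^{-\alpha-\frac{k-1}2}\iint_{s>t}\jp{z'}^{k-1}|g|.
\end{align}
If the bound on $g$ holds for all $s\ge0$, then $\|G\star g\|_X\lesssim A$.
\end{lemma}

\begin{proof}
Since $\iint q_zg=0$, we have
\[
(G\star g)(z)=\iint_{s\le\sqrt t}\bigl(G(z-z')-q_z(z')\bigr)g+\iint_{\sqrt t<s<t}G(z-z')g-\iint_{s>\sqrt t}q_zg.
\]
By \eqref{Lin2} and $b\le k$, the first term has norm at most
\[
CAt^{-\alpha-\frac b2}\int_0^{\sqrt t}\jp s^{b-1-\beta}\dd s\lesssim At^{-\alpha-\frac b2}.
\]
By \eqref{Lin1} and \eqref{Conv}, the second has norm at most $CAt^{-\alpha-\beta/2}$. By \eqref{q1}, the third has norm at most $Ct^{-\alpha-(k-1)/2}\iint_{s>\sqrt t}\jp{z'}^{k-1}|g|$. The part of this integral where the bound on $g$ applies is $O(At^{(k-1-\beta)/2})$. This proves \eqref{Vanishing}, and also the last assertion for $t\ge t_0$. For $t\le t_0$, use \eqref{Lin1}.
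\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-Graph}]
For $u\in X$, let $\Lambda[u]$ be the unique element of $\ml E$ with
\[
\ml B(\Lambda[u],q)=-\iint q|u|^p\quad\text{for all }q\in\ml H_{k-1}.
\]
The integrals converge because $\beta>k-1$, and $\|\Lambda[u]\|\lesssim\|u\|_X^p$. For $\bn\in\ml N$, define $\ml T_{\bn}u:=v+G\star(f+|u|^p)$, where $v$ and $f$ correspond to the datum $\bn+\Lambda[u]$. By \eqref{Rep}, the source $f+|u|^p$ annihilates $\ml H_{k-1}$, and so does the difference of two such sources. Lemma~\ref{Lemma-Vanishing} and \eqref{Holder} therefore give
\[
\|\ml T_{\bn}u-\ml T_{\tilde\bn}\tilde u\|_X\lesssim\|\bn-\tilde\bn\|+\bigl(\|u\|_X+\|\tilde u\|_X\bigr)^{p-1}\|u-\tilde u\|_X.
\]
Also $\ml T_00=0$. Hence there are $\rho_0,\varepsilon_0>0$ such that, for $\|\bn\|\le\varepsilon_0$, the map $\ml T_{\bn}$ has a unique fixed point $u_{\bn}$ in the ball $\|u\|_X\le\rho_0$. It depends on $\bn$ in a Lipschitz way, and
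\begin{align}\label{Fixed}
\|u_{\bn}\|_X\lesssim\|\bn\|.
\end{align}
Set $\Psi(\bn):=\Lambda[u_{\bn}]$. By Lemma~\ref{Lemma-Local}(ii), $u_{\bn}$ is the maximal solution with datum $\bn+\Psi(\bn)$, and it is global.
\end{proof}

\subsection{Moment identities}

Let $2<p<\frac73$ and $\gamma:=1-p\alpha=\frac12(p-2)\kappa>0$. By \eqref{Lq},
\begin{align}\label{SpaceTime}
\|G\|_{L^p((0,T)\times\mb R^3)}\lesssim T^{\frac\gamma p}\quad\text{for }T\ge1.
\end{align}

\begin{prop}[Vanishing of moments]\label{Prop-Moments}
If $\bu\in\ml D$ is global and $j$ is an integer with $0\le j<\kappa$, then $\ml B(\bu,q)+\iint q|u|^p=0$ for all $q\in\ml H_j$.
\end{prop}

\begin{proof}
Put $g:=f+|u|^p$ and $\mu(q):=\iint qg$. Fix $a$ with $j<a<\min\{j+1,\kappa\}$. Then $\iint\jp{z'}^a|g|<\infty$ by Proposition~\ref{Prop-Decay}. By induction, we may assume that $\mu$ vanishes on $\ml H_{j-1}$, where $\ml H_{-1}=\{0\}$. On $\ml H_j$, the value $\mu(q)$ is then a linear function $\bar\mu$ of the part of degree $j$ of $q$. We extend $\bar\mu$ linearly to all homogeneous polynomials of degree $j$.

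Let $q_z\in\ml H_j$ be given by Lemma~\ref{Lemma-Taylor}, with $j+1$ in place of $k$. For large $T$, consider $\Omega_T:=\{T\le t\le2T,\ x\in\Sigma_t\}$. On this set,
\[
u(z)-\mu(q_z)=\iint_{|z'|\le\sqrt T}\bigl(G(z-z')-q_z(z')\bigr)g-\iint_{|z'|>\sqrt T}q_zg+\iint_{|z'|>\sqrt T}G(z-z')g.
\]
The first two terms are $O(T^{-(3+a)/2})$ by \eqref{q1} and \eqref{q2}. Note that $T^{-3/2}|\Omega_T|^{1/p}\approx T^{\gamma/p}$. We estimate the third term by Minkowski's inequality and \eqref{SpaceTime}. Altogether,
\[
\|u-\mu(q_z)\|_{L^p(\Omega_T)}\lesssim T^{\frac\gamma p-\frac a2}.
\]
Since $-\frac\kappa p=\frac\gamma p-\frac\kappa2$ and $a<\kappa$, Proposition~\ref{Prop-Decay} gives the same bound for $\|u\|_{L^p(\Omega_T)}$. Hence $\|\mu(q_z)\|_{L^p(\Omega_T)}=o(T^{\gamma/p-j/2})$.

On the other hand, \eqref{q3} and \eqref{Limit} show that, uniformly on $\Omega_T$,
\[
\mu(q_z)=\frac{r^{-\frac{3+j}2}}{4\pi j!}\Bigl(\Theta^{(j)}\Bigl(\frac{t-r}{\sqrt r}\Bigr)\,\bar\mu\bigl((\omega\cdot y-s)^j\bigr)+o(1)\Bigr).
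\]
As $\Theta^{(j)}$ has only finitely many zeros, the two statements are compatible only if $\bar\mu((\omega\cdot y-s)^j)=0$ for every $\omega\in\mb S^2$. By Lemma~\ref{Lemma-Algebra}, $\mu$ vanishes on $\ml H_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm-Sub}}

Let $\bu\in\ml D$ be global, with $0<\varepsilon:=\|\bu\|\le1$.

(i) Proposition~\ref{Prop-Moments} with $j=0$ gives $\iint|u|^p=-M_1\lesssim\varepsilon$. By \eqref{Rep}, \eqref{SpaceTime} and Young's inequality, $\|u\|_{L^p((0,T)\times\mb R^3)}\lesssim\varepsilon T^{\gamma/p}$ for $T\ge1$. For $t>T$, we use Proposition~\ref{Prop-Decay} with $a=\frac34\kappa$. Thus
\[
0\le-M_1\lesssim\varepsilon^pT^\gamma+T^{-\frac34\kappa}.
\]
For $T=\varepsilon^{-2/\kappa}$, the right-hand side equals $\varepsilon^2+\varepsilon^{3/2}$.

(ii) Since $\kappa$ is not an integer, $k-1<\kappa$. By Proposition~\ref{Prop-Moments}, the source $g=f+|u|^p$ annihilates $\ml H_{k-1}$. By our choice of $b$, there is $a\in(k-1,\kappa)$ with $\nu:=a-\frac{k-1}2-\frac b2>0$. The function
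\[
Y(t):=\sup_{s\le t}\jp s^{\alpha+\frac b2}\|u(s,\cdot)\|_{(s)}
\]
is finite and continuous by Lemma~\ref{Lemma-Local}(i). We apply \eqref{Vanishing} with $A=C(\varepsilon+Y(t)^p)$. Proposition~\ref{Prop-Decay} bounds the last integral there by $Ct^{k-1-a}$. For $t\ge T_1\ge t_0$, we obtain
\[
Y(t)\le Y(T_1)+C\bigl(\varepsilon+Y(t)^p+T_1^{-\nu}\bigr),
\]
with $C$ independent of $\bu$ and $T_1$.

Choose $\rho\in(0,\rho_0]$ with $C\rho^{p-1}\le\frac14$, and then $T_1$ with $CT_1^{-\nu}\le\frac\rho4$. If $\varepsilon$ is small enough, Lemma~\ref{Lemma-Local}(iii) gives $Y(T_1)+C\varepsilon\le\frac\rho4$. By continuity, $Y$ never reaches $\rho$, so $\|u\|_X\le\rho_0$.

Let $\bn$ be the component of $\bu$ in $\ml N$. The moment identities say that $\bu=\bn+\Lambda[u]$. Hence $u$ is a fixed point of $\ml T_{\bn}$. By uniqueness, $u=u_{\bn}$ and $\bu=\bn+\Psi(\bn)$. The converse is Theorem~\ref{Thm-Graph}. \qed

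\section{The threshold at the critical exponent $p=\frac73$}

In this section $p=\frac73$, $k=b=1$, $\alpha=\frac1p=\frac37$ and $q_z=\Gamma(z)$. By \eqref{Gauss}, \eqref{Limit} and dominated convergence,
\begin{align}\label{K}
t\,\|\Gamma(t,\cdot)\|_{L^p}^p\to K:=(4\pi)^{1-p}\int_{\mb R}\Theta(\xi)^p\dd\xi\quad\text{as }t\to\infty.
\end{align}

\subsection{Late sources}

For sources of the form $\Gamma^p$, the estimate \eqref{Lin1} loses a factor $\log t$. The next lemma removes this loss, using that the source is spread over a sphere much larger than the width of the front.

\begin{lemma}[Late sources]\label{Lemma-Late}
For large $t$,
\[
\int_{\sqrt t}^t\|G(t-s,\cdot)\ast\Gamma(s,\cdot)^p\|_{(t)}\dd s\lesssim t^{-\alpha}.
\]
\end{lemma}

\begin{proof}
We have $[\Gamma(s,\cdot)^p]_{(s)}\lesssim s^{-1}$, so \eqref{Lin1} handles $s\ge\frac t4$. Let $\sqrt t\le s\le\frac t4$ and $h:=G(t-s,\cdot)\ast\Gamma(s,\cdot)^p$. Both factors are radial, and $\Gamma(s,\rho)=0$ for $\rho<\frac s2$. The formula for radial convolutions and \eqref{Lq} give
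\[
h(x)=\frac1{2r}\int_{s/2}^\infty\Gamma(s,\rho)^p\rho\int_{|r-\rho|}^{r+\rho}P(t-s,\ell)\dd\ell\dd\rho\lesssim\frac1{rs^2}.
\]
Moreover, $\|W_t^ph\|_{L^1}\lesssim t/s$ by \eqref{Lq}. Therefore
\[
\|W_th\|_{L^p(\{r\ge t/8\})}\lesssim(ts^2)^{-\frac1{p'}}\Bigl(\frac ts\Bigr)^{\frac1p}=\frac{t^{-\alpha}}s\Bigl(\frac{\sqrt t}s\Bigr)^{\frac47}.
\]
If $r<\frac t8$, then in the convolution either $|y|\ge2s$ or $|x-y|\le\frac56(t-s)$. By \eqref{Off} and Young's inequality, $\|W_th\|_{L^p(\{r<t/8\})}\lesssim\e^{-cs}$. Integration over $s\ge\sqrt t$ completes the proof.
\end{proof}

\subsection{A delay equation}

In logarithmic variables, the rate $\zeta$ in the next proof satisfies a perturbed delay logistic equation with positive feedback. The unperturbed equation is studied in \cite{GNR}. We need only the following robust bound.

\begin{lemma}[Delay equation]\label{Lemma-Delay}
There are constants $0<c_0\le1\le C_0$ with the following property. Let $\varsigma>0$, $0<\ell_0\le\varsigma^{1-p}$ and $L>4\ell_0$. Let $Z\in\ml C^1([0,L))$ be positive, with $|Z-\varsigma|\le\frac\varsigma{200}$ on $[0,4\ell_0]$. Assume that
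\[
Z'(\ell)=-K\bigl(1+\vartheta(\ell)\bigr)Z(\ell/2)^p,\quad|\vartheta(\ell)|\le\tfrac1{30},\qquad\text{for }\ell_0\le\ell<L.
\]
Then $c_0\le Z(\ell)(\varsigma^{1-p}+\ell)^{3/4}\le C_0$ on $[0,L)$.
\end{lemma}

\begin{proof}
Put $\zeta(\ell):=KZ(\ell/2)^p/Z(\ell)$, so that $-Z'/Z=(1+\vartheta)\zeta$ for $\ell\ge\ell_0$. For $\ell\ge2\ell_0$,
\[
\frac{\zeta'(\ell)}{\zeta(\ell)}=\bigl(1+\vartheta(\ell)\bigr)\zeta(\ell)-\frac p2\bigl(1+\vartheta(\ell/2)\bigr)\zeta(\ell/2)\le\frac{31}{30}\zeta(\ell)-\frac76\cdot\frac{29}{30}\zeta(\ell/2).
\]
Since $\frac76\cdot\frac{29}{30}\cdot\frac{20}{21}-\frac{31}{30}=\frac{11}{270}>\frac1{25}$, we have $\zeta'(\ell)\le-\frac1{25}\zeta(\ell)^2$ at every $\ell\ge2\ell_0$ for which
\begin{align}\label{Ratio}
\zeta(\ell)\le\tfrac{21}{20}\zeta(\ell/2).
\end{align}
On $[2\ell_0,4\ell_0]$, \eqref{Ratio} holds because $(\frac{201}{199})^{p+1}<\frac{21}{20}$. If it holds on $[2\ell_0,\ell_1]$ with $4\ell_0\le\ell_1<L$, then $\zeta$ decreases on that interval, so $\zeta(\ell_1)\le\zeta(\ell_1/2)$. Hence \eqref{Ratio} persists beyond $\ell_1$, and it holds on all of $[2\ell_0,L)$.

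Integrating $(1/\zeta)'\ge\frac1{25}$ and using $\ell_0\le\varsigma^{1-p}$, we get $\zeta(\ell)\lesssim(\varsigma^{1-p}+\ell)^{-1}$ for $\ell\ge2\ell_0$. For $\ell\ge4\ell_0$, it follows that
\[
0\le\log\frac{Z(\ell/2)}{Z(\ell)}=\int_{\ell/2}^\ell(1+\vartheta)\zeta\lesssim1,
\]
and therefore $(Z^{1-p})'\approx1$. Thus $Z^{1-p}\approx\varsigma^{1-p}+\ell$ on $[0,L)$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm-Crit}}

Let $u_*:=u_{\bn}$ and $\varepsilon:=\|\bn\|+|\sigma|$. By \eqref{Fixed}, $\|u_*(t,\cdot)\|_{(t)}\lesssim\varepsilon\jp t^{-\alpha-1/2}$. This settles the case $\sigma=0$, so let $\sigma\ne0$. In this proof, $o(1)$ denotes a quantity that tends to zero as $\varepsilon\to0$, uniformly in time.

Let $v_{\be},f_{\be}$ correspond to $\be$ as in \eqref{Rep}. The difference $w:=u-u_*$ satisfies
\[
w=\sigma v_{\be}+G\star g,\qquad g:=\sigma f_{\be}+|w|^p+H,\qquad H:=|u_*+w|^p-|u_*|^p-|w|^p.
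\]
We have $|H|\lesssim|u_*|^{p-1}|w|+|u_*||w|^{p-1}$. By \eqref{Holder},
\begin{align}\label{H}
\|w(s,\cdot)\|_{(s)}\le A|\sigma|\jp s^{-\alpha}\quad\Longrightarrow\quad[H(s,\cdot)]_{(s)}\lesssim_A\varepsilon^{p-1}|\sigma|\jp s^{-\frac32}.
\end{align}
We set
\[
M(t):=\iint_{s\le t}g\quad\text{for }t\ge1,\qquad T_0:=|\sigma|^{-5}.
\]

\emph{Step 1: the initial layer.} Suppose that the bound on $w$ in \eqref{H} holds for $s\le t$, where $t\le T_0^4$. By \eqref{Lin1} and \eqref{Conv},
\[
\|w(t,\cdot)\|_{(t)}\le|\sigma|\jp t^{-\alpha}\bigl(C+C_A(|\sigma|^{p-1}\log T_0+\varepsilon^{p-1})\bigr),
\]
where $C$ does not depend on $A$. We take $A=2C$ and use a continuity argument with Lemma~\ref{Lemma-Local}. For small $\varepsilon$, we obtain $T_{\max}>T_0^4$ and
\begin{align}\label{Layer}
\|w(t,\cdot)\|_{(t)}\lesssim|\sigma|\jp t^{-\alpha}\ \text{ on }[0,T_0^4],\qquad M(t)=\sigma(1+o(1))\ \text{ on }[1,T_0^4].
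\end{align}

\emph{Step 2: blow-up for $\sigma>0$.} By construction, $M_1(\bn+\Psi(\bn))=-\iint|u_*|^p$. Hence
\[
M_1(\bu)+\iint_{t\le T_0}|u|^p=M(T_0)-\iint_{t>T_0}|u_*|^p\ge\frac\sigma2-CT_0^{-\frac76}>0.
\]
Proposition~\ref{Prop-Mass} gives $T_{\max}<\infty$.

\emph{Step 3: the bootstrap for $\sigma<0$.} Define
\[
m(t):=\bigl(|\sigma|^{1-p}+\log t\bigr)^{-\frac34}\quad\text{for }t\ge1,
\]
and $m(t):=|\sigma|$ for $t\le1$. Then $m\le|\sigma|$ and $m=|\sigma|(1+o(1))$ on $[0,T_0^4]$. For $t\ge1$, we have $m(t^{1/4})\approx m(t)$, $m(t)^{p-1}\log t\le1$ and $m(t)\ge|\sigma|(1+\log t)^{-3/4}$. For $t\ge T_0$, we also have $|\sigma|^{1-p}\le t^{4/15}$, and so
\begin{align}\label{Small}
|\sigma|t^{-\frac14}=o(1)m(t),\qquad|\sigma|t^{-\frac12}=o(1)m(t)^p\qquad\text{for }t\ge T_0.
\end{align}
Let $\tilde w(t,\cdot):=w(t,\cdot)-M(\sqrt t)\Gamma(t,\cdot)$. For $\delta\in(0,1]$ to be chosen, consider the conditions
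\begin{align}
\tfrac12c_0m(t)\le-M(t)&\le2C_0m(t)&&\text{for }1\le t<T,\label{B1}\\
\|\tilde w(t,\cdot)\|_{(t)}&\le\delta m(t)t^{-\alpha}&&\text{for }T_0\le t<T,\label{B2}
\end{align}
where $T\le T_{\max}$. The implicit constants below do not depend on $\delta$, $\varepsilon$ or $T$.

Suppose that $t\ge T_0$ and
\begin{align}\label{wm}
\|w(s,\cdot)\|_{(s)}\lesssim m(s)\jp s^{-\alpha}\quad\text{for }s\le t.
\end{align}
Then $[g(s,\cdot)]_{(s)}\lesssim m(s)^p\jp s^{-1}+|\sigma|\jp s^{-3/2}$ by \eqref{H}. Splitting the integral at $t^{1/4}$, we find
\[
\int_0^{\sqrt t}\frac{\jp s}{\sqrt t}[g(s,\cdot)]_{(s)}\dd s\lesssim m(t)^p+|\sigma|t^{-\frac14}=o(1)m(t).
\]
We apply \eqref{Lin2} to $g$ for $s\le\sqrt t$. For $s>\sqrt t$, we apply \eqref{Lin1} and \eqref{Conv} to $H$, which contributes $O(|\sigma|t^{-\alpha-1/4})$. This gives
\begin{align}\label{Key}
\|\tilde w(t,\cdot)\|_{(t)}\le o(1)m(t)t^{-\alpha}+\int_{\sqrt t}^t\|G(t-s,\cdot)\ast|w(s,\cdot)|^p\|_{(t)}\dd s.
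\end{align}
For $T_0\le t\le T_0^4$, \eqref{wm} holds by \eqref{Layer}, and the integral in \eqref{Key} is $O(|\sigma|^pt^{-\alpha}\log t)=o(1)m(t)t^{-\alpha}$. Hence, once $\varepsilon$ is small in terms of $\delta$, both \eqref{B1} and \eqref{B2} hold for some $T>T_0^4$.

\emph{Step 4: closing the bootstrap.} Assume \eqref{B1} and \eqref{B2} for some $T>T_0^4$. Together with \eqref{Layer}, they imply \eqref{wm} for $t<T$. For $T_0\le t<T$, we have $M'(t)=\|w(t,\cdot)\|_{L^p}^p+\int H(t,x)\dd x$. By \eqref{K}, \eqref{H}, \eqref{Small}, \eqref{B1} and \eqref{B2},
\[
tM'(t)=K\bigl(1+O(\delta)+o(1)\bigr)|M(\sqrt t)|^p.
\]
For small $\delta$ and $\varepsilon$, Lemma~\ref{Lemma-Delay} applies to $Z(\ell):=-M(\e^\ell)$ with $\varsigma=|\sigma|$, $\ell_0=\log T_0$ and $L=\log T$. It gives $c_0m\le-M\le C_0m$ on $[1,T)$, which improves \eqref{B1}.

Next, let $T_0^4\le t<T$. For $\sqrt t\le s\le t$, the bounds \eqref{B1} and \eqref{B2} give
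\[
|w(s,\cdot)|^p\lesssim m(t)^p\Gamma(s,\cdot)^p+|\tilde w(s,\cdot)|^p,\qquad\bigl[|\tilde w(s,\cdot)|^p\bigr]_{(s)}\lesssim\delta^pm(t)^ps^{-1}.
\]
We use $G\ge0$, and apply Lemma~\ref{Lemma-Late} to the first term and \eqref{Lin1}, \eqref{Conv} to the second. Then \eqref{Key} becomes
\[
\|\tilde w(t,\cdot)\|_{(t)}\le\bigl(o(1)+Cm(t)^{p-1}+C\delta^pm(t)^{p-1}\log t\bigr)m(t)t^{-\alpha}\le\bigl(o(1)+C\delta^p\bigr)m(t)t^{-\alpha}.
\]
We fix $\delta$ so small that $C\delta^p\le\frac\delta4$, and then take $\varepsilon$ small. This improves \eqref{B2} by a factor $\frac12$.

By continuity, \eqref{B1} and \eqref{B2} hold with $T=T_{\max}$. In particular, $u$ is bounded in $L^p$, so $T_{\max}=\infty$ by Lemma~\ref{Lemma-Local}(ii). Since $\delta$ is small, \eqref{K}, \eqref{B1} and \eqref{B2} give $\|w(t,\cdot)\|_{L^p}\approx m(t)t^{-\alpha}$ for $t\ge T_0$. As $u_*$ decays faster, the stated rate follows. \qed

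\appendix

\section{Pointwise bounds for the kernel}\label{App-Kernel}

We prove Lemma~\ref{Lemma-Kernel}. For $\Re\lambda>-1$,
\[
\psi(\lambda)=\sqrt{1+\lambda}-\frac1{\sqrt{1+\lambda}}=\frac1{2\sqrt\pi}\int_0^\infty(1-\e^{-\lambda s})\bigl(s^{-\frac32}+2s^{-\frac12}\bigr)\e^{-s}\dd s.
\]
Let $\lambda=\nu+i\tau$ with $|\nu|\le\frac12$. In $\Re\psi(\lambda)-\psi(\nu)$, the first factor of the integrand is replaced by $\e^{-\nu s}(1-\cos\tau s)\ge0$. We keep only the range $s\le\min\{1,|\tau|^{-1}\}$. Since $\psi(\nu)\ge\nu-\nu^2$, we obtain
\[
\Re\psi(\lambda)\ge\nu-\nu^2+c\,d(\tau),\qquad d(\tau):=\min\{\tau^2,|\tau|^{\frac12}\}.
\]
For $\nu=0$, this bound also appears in \cite{ChenRad}. Laplace inversion in \eqref{Laplace} and Cauchy's theorem now give, for every $|\nu|\le\frac12$,
\[
P(t,r)=\frac1{2\pi}\int_{\mb R}\frac{\e^{\lambda t-r\psi(\lambda)}}{1+\lambda}\dd\tau,\qquad|\e^{\lambda t-r\psi(\lambda)}|\le\e^{\nu(t-r)+r\nu^2-crd(\tau)}.
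\]
For $r\le1$, take $\nu=-\frac12$ and use $\int(1+|\tau|)^{-1}\e^{-crd(\tau)}\dd\tau\lesssim\log\frac2r$.

For $r\ge1$, take $\nu=-\frac{t-r}{2(t+r)}$, so that $\nu(t-r)+r\nu^2\le-\frac{(t-r)^2}{4(t+r)}$. The derivatives $\partial_t$, $\partial_r$ and $\partial_t+\partial_r$ produce the factors $\lambda$, $-\psi(\lambda)=O(|\lambda|)$ and $\lambda-\psi(\lambda)=O(|\lambda|^2)$, respectively. With $N=i+j+2l$,
\[
\int_{\mb R}|\lambda|^N\e^{-crd(\tau)}\dd\tau\lesssim r^{-\frac12}\bigl(|\nu|+r^{-\frac12}\bigr)^N,\qquad|\nu|^N\e^{-\frac{(t-r)^2}{8(t+r)}}\lesssim r^{-\frac N2}.
\]
This proves \eqref{Gauss}.

Finally, take $\nu=0$, $t=r+\xi\sqrt r$ and $\tau=\eta/\sqrt r$. Then $r(\psi(i\tau)-i\tau)\to\frac12\eta^2$ as $r\to\infty$, and $rd(\tau)\ge d(\eta)$ for $r\ge1$. Dominated convergence gives \eqref{Limit}. \qed

\section{The Carleman estimate}\label{App-Carleman}

We prove Lemma~\ref{Lemma-Carleman}. Here $\|\cdot\|$ is the spatial $L^2$ norm. We begin with a special case of an inequality of H\"ormander \cite{Hor}: if $h\in H^2$ is supported in $\{|x|\le R_0\}$ and $\mu\in\mb C$, then
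\begin{align}\label{Hormander}
(1+|\mu|^{\frac12})\|h\|\le C(R_0)\|(\Delta-\mu)h\|.
\end{align}
To see this, let $\varphi\in H^1(\mb R)$ be supported in $[-R_0,R_0]$ and let $a\in\mb C$. Integrating from the suitable endpoint gives $\|\varphi\|\le2R_0\|(\partial\pm a)\varphi\|$. After a Fourier transform in the two variables other than $x_j$, the operator $\Delta-\mu$ factors as $(\partial_j-a)(\partial_j+a)$. With $h_1:=(\Delta-\mu)h$, we get $\|\partial_jh\|\le2R_0\|h_1\|$ and $\|h\|\le4R_0^2\|h_1\|$. Since $|\mu|\|h\|^2\le\|\nabla h\|^2+\|h\|\|h_1\|$, \eqref{Hormander} follows.

Let $g:=\ml Lw$, and let $\widetilde w,\widetilde g$ be the Laplace transforms in time. The function $\widetilde g$ is holomorphic for $\Re\lambda>-\nu$. For $\Re\lambda>0$,
\[
(1+\lambda)(\mu-\Delta)\widetilde w=\widetilde g,\qquad\mu:=\frac{\lambda^2}{1+\lambda}.
\]
Since $\widetilde w$ has compact support,
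\[
\widetilde w(\lambda)=\frac1{1+\lambda}\,\frac{\cosh(\sqrt\mu\,|x|)}{4\pi|x|}\ast\widetilde g(\lambda).
\]
The kernel is a fundamental solution of $\mu-\Delta$ and is entire in $\mu$. So this formula extends $\widetilde w$ holomorphically, with values in $L^2_{\rm loc}$, to the connected set $\{\Re\lambda>-\nu\}\setminus\{-1\}$. By the identity theorem, the extension vanishes for $|x|>R_0$. It solves the same equation, so \eqref{Hormander} yields
\begin{align}\label{Resolvent}
\|\widetilde w(\lambda)\|\le\frac{C\|\widetilde g(\lambda)\|}{|1+\lambda|+|\lambda||1+\lambda|^{1/2}}.
\end{align}
If $\nu>1$, then $\widetilde w=O(|1+\lambda|^{-1/2})$ near $\lambda=-1$, so this singularity is removable. For every $\nu\ne1$, it follows that $\widetilde w$, like $\widetilde g$, belongs to the Hardy space of the half-plane $\Re\lambda>-\nu$. The Paley--Wiener theorem gives $\e^{\nu t}w\in L^2$. The estimate follows from \eqref{Resolvent} and Plancherel's theorem on the lines $\Re\lambda=-\nu'$, as $\nu'\uparrow\nu$. \qed

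\end{document}
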